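\documentclass[aps,prd,amssymb,amsmath,amsfonts,nofootinbib,eqsecnum,reprint]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vp}{\varphi}
\begin{document}
\title{Degrees of Freedom of the Non-linear Completions of Torsion Bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion bigravity describes, at linear order, a massless and a massive spin-2 field. Damour and Jain found that the massive field has nine degrees of freedom instead of five, working perturbatively, with homogeneous fields and a decoupled metric. We obtain the exact count, for inhomogeneous fields and a dynamical metric, and we do so for every parity-even analytic higher-curvature completion of the theory whose Legendre map has constant rank. Besides the two modes of the massless graviton, there are always {\it five, six, nine or ten} degrees of freedom, and an explicit algebraic test decides between these values. Five occurs only for the completions equivalent to Hassan-Rosen bigravity. Torsion bigravity itself has $2+9$, as does every completion built from the symmetric Ricci tensor alone. No polynomial Lagrangian in this class has fewer.
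\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) is a theory of one massless spin-2 field, and it is natural to ask whether this field can have a massive partner. A free massive spin-2 field has five degrees of freedom (dofs) \cite{FP}. The difficulty is to keep this number in the presence of interactions. If the field is represented by a second metric, a generic potential brings in a sixth, ghostlike, dof \cite{BD,DK}. It is absent for the potentials of de Rham, Gabadadze and Tolley \cite{dRGT}, which Hassan and Rosen extended to two dynamical metrics \cite{HR,HL}.

Geometry offers another representation. Certain actions quadratic in the curvature of a connection with torsion propagate a massive spin-2 field, with no ghost or tachyon at linear order \cite{SvN,HS}. The simplest of them, {\it torsion bigravity}, contains nothing else besides the graviton. Studies of Einstein backgrounds \cite{NRR,DR} and of static spherical solutions \cite{DN,N} revealed no additional mode.

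Damour and Jain \cite{DJ} then considered time-dependent nonlinear fields. They decoupled the metric, assumed spatial homogeneity, and solved the constraints as a power series. They found three new dofs at fourth order in the action, and a further one at fifth and sixth orders, for a total of nine. This leaves open the count for general fields and for a dynamical metric. It also leaves open the effect of terms of higher order in the curvature, which do not change the linear spectrum and contribute at the orders where the new modes appear.

Several other works bear on these questions. Yo and Nester \cite{YN} showed that nonlinearities activate extra modes in other torsion theories. Aoki \cite{Aoki} obtained ghost-free torsion theories, with infinitely many curvature terms, by eliminating a vierbein from Hassan-Rosen bigravity. He also noted that the quadratic theory differs from bigravity by a derivative coupling. For that coupling, with an unconstrained vierbein, de Rham, Matas and Tolley had found at least eight, and generically ten, dofs \cite{dRMT2}. The same authors had given a perturbative argument that the Einstein-Hilbert term is the only ghost-free kinetic term for a massive graviton \cite{dRMT1}. These results lead one to expect that the healthy completions are bimetric. They do not give the number of dofs of a general completion.

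Our aim is to compute this number, for a class of completions that depends on free functions. We assume no symmetry of the fields and truncate no expansion. The class is defined in Sec.~\ref{S2}. Its first-order and second-order actions are given in Sec.~\ref{S3}, where the result is stated. Section~\ref{S4} reduces the kinetic terms to a complex $3\times3$ matrix, and Sec.~\ref{S5} finds their rank. The constraints are analyzed in Secs.~\ref{S6} and \ref{S7}. We return to torsion bigravity in Sec.~\ref{S8} and conclude in Sec.~\ref{S9}.

\section{Formalism of torsion bigravity and of its completions}
\label{S2}

The signature is $(-,+,+,+)$. The indices $i,j,\dots=0,\dots,3$ and $a,b,c=1,2,3$ refer to an orthonormal frame $e_i$. The indices $\mu,\nu$ refer to spacetime coordinates, and $\alpha,\beta$ to spatial ones. Whenever $a,b,c$ occur together they are a cyclic permutation of $1,2,3$.

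The fields are the frame and an independent Lorentz connection $A^{ij}$, with curvature $F^{ij}=dA^{ij}+A^i{}_m\wedge A^{mj}$. We write $\FF$ for the 36 frame components $F^{ij}{}_{kl}$, and set $F_{jl}=F^i{}_{jil}$ and $F=F^j{}_j$. With $R$ the Ricci scalar of the metric, we consider
\begin{align}
\mathcal L&=\sqrt{-g}\,\big[c_R R+c_F\,\cF(\FF)\big], \label{L}\\
\cF&=F+\frac1{\kappa^2}\Big(F_{(ij)}F^{(ij)}-\frac13F^2\Big)+O(\FF^3), \label{calF}
\end{align}
where $c_R,c_F,\kappa^2>0$. Torsion bigravity is the case with no $O(\FF^3)$ terms. The {\it decoupling limit} of Ref.~\cite{DJ} is $c_R\to\infty$, in which the metric is frozen to the Minkowski one.

The Hessian of $\cF$ has rank ten at $\FF=0$. We call Eq.~\eqref{L} a {\it regular completion} if $\cF$ is analytic near $\FF=0$, is invariant under $O(1,3)$, and has a Hessian of rank ten throughout a neighborhood of $\FF=0$. As shown below, this says that $\cF$ can be made linear in the curvature with one auxiliary symmetric tensor. Every analytic invariant function of $F_{(ij)}$ of the form \eqref{calF} is regular, but a regular $\cF$ may also involve the other parts of the curvature.

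We work without matter, in a neighborhood of the flat solution. By the number of dofs we mean the number of canonical pairs per space point left by the Dirac algorithm on its generic branch. This is the branch on which the kinetic matrix and the matrix of constraint brackets have their largest ranks. We shall check that it contains data arbitrarily close to the flat solution.

\section{Action formulations}
\label{S3}

\subsection{First-order action}

The regular completions are exactly the functions
\begin{equation}
\cF(\FF)=\underset{\vp}{\rm ext}\,\big[B_{ij}{}^{kl}(\vp)F^{ij}{}_{kl}-V(\vp)\big], \label{first}
\end{equation}
where $\vp_{ij}$ is symmetric, $B$ and $V$ are analytic and $O(1,3)$-covariant, and
\begin{align}
B\cdot\FF&=F-2\vp^{ij}\big(F_{ij}-\tfrac12\eta_{ij}F\big)+O(\vp^2\FF),\nonumber\\
V&=\kappa^2\big[\tr\vp^2-(\tr\vp)^2\big]+O(\vp^3). \label{low}
\end{align}
For torsion bigravity the remainders vanish, and this is the first-order action of Ref.~\cite{DJ}, with $h_{ij}=-2\vp_{ij}$.

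To prove this, let $\FF_\vp$ be the Weyl-free tensor with the Riemann symmetries that obeys $F_{ij}-\frac16\eta_{ij}F=-\kappa^2\vp_{ij}$. Put $B=\cF'(\FF_\vp)$ and $V=B\cdot\FF_\vp-\cF(\FF_\vp)$. These have the expansions \eqref{low}. By the constant rank theorem, each fiber of the map $\cF'$ near the origin meets the subspace $\{\FF_\vp\}$ exactly once. The identity $d(\cF'\cdot\FF-\cF)=\FF\cdot d\cF'$ shows that $\cF'\cdot\FF-\cF$ is constant on fibers, and that $dV=\FF\cdot dB$. This is Eq.~\eqref{first}. Conversely, given Eq.~\eqref{low}, there is a unique small stationary point $\vp(\FF)$, and $\cF'=B(\vp(\FF))$ has rank ten.

\subsection{Algebraic invariants}

Let $\vp^i{}_j$ be diagonal, with eigenvalues $\vp_0,\dots,\vp_3$. It is then invariant under the reflection of each axis, and so is $B$. Hence
\begin{equation}
B\cdot\FF=2\sum_{i<j}w_{ij}F^{ij}{}_{ij},\quad w_{ij}=1+\vp_k+\vp_l+O(\vp^2), \label{w}
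\end{equation}
where $w_{ij}=w_{ji}$ and $\{k,l\}$ is the complement of $\{i,j\}$.

Each Taylor coefficient of $B$ is covariant under the complex orthogonal group, which contains the permutations of all four axes. A permutation of the eigenvalues therefore permutes the $w_{ij}$ in the same way, and $V$ is a symmetric function. The diagonalizable $\vp$ contain an open set, so an analytic identity established for them holds for all small $\vp$.

We define
\begin{gather}
m_a=w_{0a}w_{bc},\quad s_a=w_{0a}^2+w_{bc}^2,\quad d_a=m_c-m_b,\nonumber\\
J=\frac{s_1d_1+s_2d_2+s_3d_3}{d_1d_2d_3}. \label{J}
\end{gather}
If one $d_a$ vanishes identically, all of them do. We then call $B$ {\it simple}, since $m_1=m_2=m_3$ is the diagonal form of Plebanski's simplicity constraint \cite{Pleb}. In that case $w_{ij}=E_kE_l$, with
\begin{equation}
E_0=\Big(\frac{w_{12}w_{23}w_{31}}{m_1}\Big)^{1/2}=1+\vp_0+O(\vp^2), \label{E}
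\end{equation}
and similarly for the other $E_i$. If $B$ is not simple, $J$ is defined on a dense open set, and it is a symmetric function of the four eigenvalues.

We shall also need the vector fields $D_i$ on the space of eigenvalues that are defined by
\begin{equation}
D_i\vp_i=1,\qquad D_iw_{ij}=0\quad(j\ne i;\ \text{no sum}). \label{D}
\end{equation}
At the origin $D_i=\partial/\partial\vp_i$. They therefore form a basis near the origin, and they are permuted along with the eigenvalues.

Our result can now be stated. {\it A regular completion has $2+\cN$ dofs for every $c_R>0$, and $\cN$ dofs in the decoupling limit, where}
\begin{equation}
\cN=\begin{cases}
5&B\text{ simple},\ \partial^2V/\partial E_0^2\equiv0,\\
6&B\text{ simple},\ \partial^2V/\partial E_0^2\not\equiv0,\\
9&B\text{ not simple},\ J\text{ constant},\\
10&B\text{ not simple},\ J\text{ not constant}.
\end{cases}\label{main}
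\end{equation}

\subsection{Second-order action}

Let $n$, $n^\alpha$ and $\gamma_{\alpha\beta}$ be the lapse, shift and spatial metric. Take $e_0$ normal to the slices, and use the symmetric spatial triad. With $\cB_{ij}^{\mu\nu}=\sqrt{-g}\,B_{ij}{}^{kl}e_k^\mu e_l^\nu$, we have, up to a divergence,
\begin{align}
\sqrt{-g}\,B\cdot\FF&=-2\,\partial_\mu\cB_{ij}^{\mu\nu}A^{ij}{}_\nu+\mathcal M(A),\nonumber\\
\mathcal M(A)&=2\,\cB_{ij}^{\mu\nu}A^i{}_{m\mu}A^{mj}{}_\nu. \label{M}
\end{align}
At $\vp=0$, $\mathcal M$ is the nondegenerate quadratic form of Einstein-Cartan theory. For small $\vp$ we can thus eliminate $A$ exactly, and obtain a Lagrangian quadratic in the first derivatives of $g$ and $\vp$.

Time derivatives enter Eq.~\eqref{M} only through $\cB_{ij}^{0\alpha}$, which does not depend on $n$ or $n^\alpha$. By the {\it kinetic matrix} we mean the Hessian of the Lagrangian with respect to the sixteen velocities $(\dot\gamma,\dot\vp)$, or to the ten $\dot\vp$ in the decoupling limit.

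\section{Structure of the kinetic terms}
\label{S4}

\subsection{Reduction to a complex spatial metric}

We introduce
\begin{equation}
Z_a^\alpha=2\big(\cB_{0a}^{0\alpha}+i\,\cB_{bc}^{0\alpha}\big),\qquad
Q^{\alpha\beta}=\sum_aZ_a^\alpha Z_a^\beta, \label{Q}
\end{equation}
and write $Z=P+i\Pi$ and $Q=X+iY$. Here $Z$ is the analog of Ashtekar's triad \cite{Ash}. The matrices $Q$ and $\bar Q$ correspond to the two metrics of modified Plebanski theory \cite{AK,Sp}. A Lorentz transformation of the lower indices of $\cB$ acts on $Z_a$ as a complex rotation. Since $Z$ is invertible, the infinitesimal rotations are exactly the variations of $Z$ that leave $Q$ fixed.

The terms quadratic in velocities are the extremum over $A$ of $-2\dot\cB_{ij}^{0\alpha}A^{ij}{}_\alpha+\mathcal M(A)$. Shifting $A_0$ by $\epsilon$ adds $2\cB_{ij}^{0\alpha}[\epsilon,A_\alpha]^{ij}$ to this expression. This is the same as adding to $\dot\cB^{0\alpha}$ an infinitesimal Lorentz transformation of $\cB^{0\alpha}$. The extremum therefore depends on the velocities only through $\dot Q$.

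At the flat solution $Z=1$. Write $A^{0a}=K^a$ and $A^{bc}=\Gamma^a$. Variation of $A_0$ makes the matrices $K^a{}_\alpha$ and $\Gamma^a{}_\alpha$ symmetric, and leaves
\begin{equation}
-2\tr(\dot PK+\dot\Pi\,\Gamma)+2\sigma_2(K)-2\sigma_2(\Gamma),
\end{equation}
where $\sigma_p$ is the $p$-th elementary symmetric polynomial. Extremizing, and adding the Einstein term, we find at the flat solution
\begin{align}
\mathcal L_{\rm kin}={}&\frac{c_R}4\big[\tr\dot\gamma^2-(\tr\dot\gamma)^2\big]
+\frac{c_F}4\big[\tr\dot X^2-\tfrac12(\tr\dot X)^2\big]\nonumber\\
&-\frac{c_F}4\big[\tr\dot Y^2-\tfrac12(\tr\dot Y)^2\big]. \label{kin}
\end{align}
Each bracket has signature $(5,1)$.

\subsection{Three identities}

We now compute $Q$ exactly, at a point where $\gamma_{\alpha\beta}=\delta_{\alpha\beta}$. By Lorentz invariance we may use the eigenframe of $\vp$. Let $u_i$ be the components of the unit normal covector in that frame, and set $v_{ij}=u_ie_j-u_je_i$. These vectors are tangent to the slice, and Eq.~\eqref{w} gives
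\begin{equation}
Z_a=w_{0a}v_{0a}+i\,w_{bc}v_{bc}.
\end{equation}
Thus $Y=\sum_am_a(v_{0a}\otimes v_{bc}+v_{bc}\otimes v_{0a})$. Its diagonal components vanish, and the others are
\begin{equation}
Y^{bc}=u_0u_ad_a,\qquad Y^{0a}=u_bu_cd_a. \label{Y}
\end{equation}
In particular $\tr Y=0$. Using $u_0^2-\sum_au_a^2=1$, the determinant on the slice is
\begin{equation}
\det Y=\tfrac13\tr Y^3=2\,u_0u_1u_2u_3\,d_1d_2d_3. \label{detY}
\end{equation}

Next, the imaginary part of $\det Z$ is a sum of volumes spanned by triples such as $(v_{01},v_{02},v_{12})$ and $(v_{23},v_{31},v_{12})$. Each triple lies both in the slice and in a coordinate hyperplane, and is linearly dependent. Hence $\det Q=(\det Z)^2$ is real.

Finally, $\tr Q^2=\sum_{a,a'}(Z_a\cdot Z_{a'})^2$. The products $Z_a\cdot Z_a$ are real, while
\begin{align}
Z_1\cdot Z_2={}&-u_1u_2(w_{01}w_{02}-w_{23}w_{31})\nonumber\\
&+i\,u_0u_3(w_{01}w_{31}-w_{02}w_{23}),
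\end{align}
and cyclically. The product of the two parentheses is $s_1m_2-s_2m_1$. Taking the imaginary part of $\tr Q^2$, we get $\tr XY=2u_0u_1u_2u_3\sum_as_ad_a$. Altogether,
\begin{equation}
\tr Y=0,\quad {\rm Im}\det Q=0,\quad \tr XY=J\det Y, \label{ids}
\end{equation}
the last identity applying when $B$ is not simple.

\subsection{Rank and signature}

Let $r$ be the rank of the map $\vp\mapsto Q$ at fixed $\gamma$. Because $\tr Y=0$ identically, $(\dot\gamma,\dot X,\dot Y)$ lies in a 17-dimensional space $\mathcal S$ that depends continuously on the fields. At the flat solution $\mathcal S$ is given by $\tr\dot Y=0$, and Eq.~\eqref{kin} has signature $(10,7)$ on it.

Let $\mathcal S_0\subset\mathcal S$ be the image of the twelve velocities $\dot\gamma$ and $\dot\vp_{ab}$. At the flat solution $\dot Y=0$ and
\begin{equation}
\dot X_{ab}=2\big(\delta_{ab}\textstyle\sum_{e=1}^3\dot\vp_{ee}-\dot\vp_{ab}\big)+O(\dot\gamma). \label{Xdot}
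\end{equation}
So $\mathcal S_0$ has dimension twelve and signature $(10,2)$.

Both signatures persist for small $\vp$. The orthogonal complement of $\mathcal S_0$ in $\mathcal S$ is therefore negative definite. The image of all sixteen velocities is the sum of $\mathcal S_0$ and a subspace of this complement, and $\mathcal L_{\rm kin}$ is nondegenerate on it.

It follows that {\it the kinetic matrix has rank $6+r$, and its kernel is given by $\dot\gamma=\dot Q=0$}. Its signature is $(10,r-4)$. In the decoupling limit the same argument, with $\dot\gamma=0$, gives rank $r$ and signature $(5,r-5)$. Every direction beyond those of the linear theory thus has negative kinetic energy.

\section{Rank of the kinetic matrix}
\label{S5}

If $B$ is simple, $Y=0$ and $r=6$. Suppose that $B$ is not simple. We call $\vp$ a {\it generic diagonal point} if it is diagonal in the frame of the slices, has distinct eigenvalues, and satisfies $d_1d_2d_3\neq0$. At such a point $Y=0$ and $X={\rm diag}(w_{0a}^2)$. The eigenvalues of $X$ are distinct, because permutation symmetry gives $w_{01}-w_{02}=(\vp_2-\vp_1)[1+O(\vp)]$.

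The variations of $\vp$ at this point consist of four changes of eigenvalues, three rotations and three boosts. The first seven leave $Y=0$. By Eq.~\eqref{Xdot} they map onto all $\delta X$, and their kernel is spanned by $D_0$. The boosts give $\delta Y^{bc}=d_a\,\delta u_a$ by Eq.~\eqref{Y}. Hence $r=9$ at a generic diagonal point, and the largest value of $r$ is nine or ten.

If $J$ is constant, Eqs.~\eqref{ids} are three relations among the twelve components of $Q$. At a generic diagonal point their differentials are $\tr\delta Y$, $\tr({\rm adj}X\,\delta Y)$ and $\tr(X\delta Y)$. These are independent, since $X$ has distinct eigenvalues. So $r\le9$ on an open set, and by analyticity everywhere.

Conversely, suppose that $r\le9$ everywhere. Near a generic diagonal point the kernel of $dQ$ is then an analytic line field, along which $Q$ is constant. By Eq.~\eqref{ids}, $J$ is constant along it wherever $\det Y\ne0$, which is a dense set by Eq.~\eqref{detY}. By continuity $D_0J=0$ at the diagonal point. Since $J$ is symmetric, $D_iJ=0$ for all $i$, and $J$ is constant.

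Thus, for non-simple $B$, {\it the largest value of $r$ is nine if $J$ is constant, and ten otherwise}.

\section{Completions with an Einsteinian kinetic term}
\label{S6}

Let $B$ be simple. The function $E_0$ is analytic and symmetric in $\vp_1,\vp_2,\vp_3$. It is therefore an analytic function of $\vp_0$ and of the $\sigma_p(\vp)$, and the $E_i$ are the eigenvalues of a covariant analytic matrix $E=1+\vp+O(\vp^2)$. We redefine $\vp$ to be $E-1$.

With $w_{ij}=E_kE_l$, the density $\sqrt{-g}\,B\cdot\FF$ is the Einstein-Cartan Lagrangian of the coframe $E^i{}_je^j$. Eliminating $A$ gives
\begin{equation}
\mathcal L=\sqrt{-g}\,\big[c_RR(g)-c_FV\big]+c_F\sqrt{-f}\,R(f), \label{bim}
\end{equation}
where $f$ is the metric of that coframe, so that $E=\sqrt{g^{-1}f}$.

The lapse and shift of $f$ enter the Hamiltonian nonlinearly only through $V$. At a diagonal point, reflection symmetry makes the Hessian of $V$ in these four variables block diagonal. The shift block is nondegenerate by Eq.~\eqref{low}. The lapse entry is proportional to $\partial^2V/\partial E_0^2$.

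If this derivative does not vanish identically, the four variables are generically fixed by their own equations. There remain six pairs in the decoupling limit, and $12-4=8$ in the full theory \cite{BD,DK}. Small homogeneous diagonal data of this kind exist. Indeed, each of the two lapse equations can be solved for the momenta of the corresponding metric, whose kinetic term is indefinite.

If it does vanish identically, the symmetric function $V$ is affine in each eigenvalue. Together with Eq.~\eqref{low} this gives
\begin{equation}
V=-2\kappa^2\big[\sigma_2(\vp)+\alpha_3\sigma_3(\vp)+\alpha_4\sigma_4(\vp)\big]. \label{dRGT}
\end{equation}
This is the potential of Ref.~\cite{dRGT}; see Ref.~\cite{Ban} for an earlier proof of its uniqueness. With it, the theory \eqref{bim} is known to have an extra pair of second-class constraints, which leaves five dofs when $g$ is flat and fixed, and seven when $g$ is dynamical \cite{HR,HL}. The first two lines of Eq.~\eqref{main} follow.

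\section{Completions with a non-Einsteinian kinetic term}
\label{S7}

We first treat $n$ and $n^\alpha$ as prescribed functions. Suppose that the equations for $\gamma$ and $\vp$ then reduce to an unconstrained Hamiltonian system with $M$ pairs. The four equations obtained by varying $n$ and $n^\alpha$ are conditions on the initial data, preserved by the contracted Bianchi identity. They are the first-class constraints of general covariance, and leave $M-4$ dofs. In the decoupling limit these constraints are absent.

\subsection{Rank ten}

Where $r=10$ the kinetic matrix is invertible. So $M=16$, or $M=10$ in the decoupling limit. Spatially constant data satisfy the momentum constraints. For any small $\vp$ they can be made to satisfy the energy constraint with small velocities, because Eq.~\eqref{kin} is indefinite. This gives the last line of Eq.~\eqref{main}.

\subsection{Rank nine: structure of the constraints}

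Now let $J$ be constant. Near a generic diagonal point, the kernel of the kinetic matrix is a line field transverse to the level sets of $N\equiv\vp^0{}_0$. We label its integral curves by the points $q^A$ where they cross a fixed level set $N=N_*$. In the coordinates $y^I=(q^A,N)$, the Lagrangian is
\begin{equation}
\mathcal L=\tfrac12G^{\mu\nu}_{II'}\,\partial_\mu y^I\partial_\nu y^{I'}+\dots,
\end{equation}
with $G^{\mu\nu}_{II'}=G^{\nu\mu}_{I'I}$. The dots are at most linear in $\partial y$. By construction $G^{00}_{NI}=0$, and $G^{00}_{AA'}$ is invertible.

For a covector $\zeta$ close to $dt$, the matrix $G(\zeta)=G^{\mu\nu}\zeta_\mu\zeta_\nu$ is a restriction of the velocity Hessian of a tilted slicing. By covariance it has rank at most fifteen, or nine in the decoupling limit. Its Schur complement in the $NN$ entry therefore vanishes. Expanding this condition to second order in the spatial components $\zeta_\alpha$ gives
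\begin{equation}
G^{0\alpha}_{NN}=0,\qquad
G^{(\alpha\beta)}_{NN}=j_A^{(\alpha}\,[(G^{00})^{-1}]^{AA'}j_{A'}^{\beta)}, \label{schur}
\end{equation}
where $j_A^\alpha=G^{0\alpha}_{AN}+G^{0\alpha}_{NA}$.

By the first relation, the terms containing $\dot N$ have the form $\dot N(G^{0\alpha}_{NA}\partial_\alpha q^A+b)$, with $b$ free of derivatives of $y$. Let $\psi_A^\alpha$ and $\psi$ be the integrals of $G^{0\alpha}_{NA}$ and $b$ with respect to $N$, starting from $N_*$. Subtracting the divergence
\begin{equation}
\partial_t(\psi_A^\alpha\partial_\alpha q^A+\psi)-\partial_\alpha(\psi_A^\alpha\dot q^A)
\end{equation}
removes $\dot N$ from the Lagrangian. The coefficient of $\dot q^A\partial_\alpha N$ becomes $j_A^\alpha$.

We now perform the Legendre transformation in $\dot q^A$. By the second relation \eqref{schur}, the terms quadratic in $\partial_\alpha N$ cancel. The Hamiltonian density is thus $\mathcal H_0+\mathcal H^\alpha\partial_\alpha N$, where $\mathcal H_0$ and $\mathcal H^\alpha$ contain no derivative of $N$. Variation of $N$ gives
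\begin{equation}
C\equiv\frac{\partial\mathcal H_0}{\partial N}-\partial_\alpha\mathcal H^\alpha\big|_{N\ \rm fixed}=0, \label{C}
\end{equation}
which is {\it algebraic} in $N$, however inhomogeneous the fields are.

Where $\Delta\equiv\partial C/\partial N\neq0$, the constraint $C$ and the momentum of $N$ form a second-class pair, and the algorithm ends. Then $M=15$, or $M=9$ in the decoupling limit. It remains to show that no choice of $B$ and $V$ can make $\Delta$ vanish identically on the constraint surface.

\subsection{Rank nine: helical fields}

Since $\Delta$ is a local function of the data, one family of configurations suffices. Let $\theta^1+i\theta^2=e^{i\ell z}(dx+i\,dy)$ and $\theta^3=dz$. Then $d\theta^a=\ell_a\,\theta^b\wedge\theta^c$, with $\ell_a=(\ell,\ell,0)$. We take
\begin{gather}
ds^2=-dt^2+\sum_a\lambda_a^2(\theta^a)^2,\nonumber\\
A^{0a}=K_a\theta^a,\qquad A^{bc}=\Gamma_a\theta^a,
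\end{gather}
with $\vp$ diagonal in the coframe $(dt,\lambda_a\theta^a)$ and all coefficients depending only on $t$. In the decoupling limit $\lambda_a=1$.

These are the fields invariant under translations in $x$ and $y$, screw motions along $z$, and half-turns about the axes. There is no invariant spatial vector. Hence the spatial divergences dropped above vanish, the momentum constraints hold, and the ansatz may be inserted in the action. This gives
\begin{equation}
\sqrt{-g}\,B\cdot\FF=2\sum_a\big[P_a\dot K_a+U_a(K_bK_c-\Gamma_b\Gamma_c+\ell_a\Gamma_a)\big],
\end{equation}
with $P_a=\lambda_b\lambda_cw_{0a}$ and $U_a=\lambda_aw_{bc}$.

The variable $\Gamma_3$ is a multiplier, and imposes $(\Gamma_1,\Gamma_2)=\tau(U_1,-U_2)$ for some $\tau$. The $\Gamma$ terms in the sum become $\ell\tau(U_1^2-U_2^2)+U_1U_2U_3\tau^2$. Eliminating $\tau$, we find the exact Hamiltonian
\begin{gather}
H=H_g+c_F\Big[-2\sum_aU_aK_bK_c+\ell^2\Omega+\lambda_1\lambda_2\lambda_3V\Big],\nonumber\\
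\Omega=\frac{(U_1^2-U_2^2)^2}{2U_1U_2U_3}. \label{H}
\end{gather}
Here $-2c_FK_a$ is the momentum of $P_a$. The Einstein part $H_g$ depends only on $\ell$, the $\lambda_a$ and their momenta. As a check, linearizing with $\lambda_a=1$ and $\vp_1=-\vp_2$ gives $\omega^2=(2\ell)^2+\kappa^2$, as it should for a helicity-two wave.

Changing $N$ at fixed $\lambda_a$ and $P_a$ means moving along $D_0$. We denote this derivative by a prime. The construction of the previous subsection is covariant under Euclidean motions, so it restricts to helical fields. The two reduced Lagrangians are both free of $\dot N$. They can therefore differ only by the time derivative of a function of the $q^A$, which shifts the momenta independently of $N$. Hence
\begin{equation}
C=H',\qquad\Delta=H''.
\end{equation}
On $H'=0$, reparametrizing $N$ merely rescales $H''$. We may thus set $\lambda_a=1$ and use $U_3$ as the parameter.

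Suppose that $H''=0$ for all sufficiently small data with $H'=0$ and $\vp$ a generic diagonal point. At fixed $\vp$, both $H'$ and $H''$ are affine functions of $z_a=K_bK_c$ and $\ell^2$. These four variables fill the open set $z_1z_2z_3>0$, $\ell^2>0$. Since $U_a'=1+O(\vp)$ and $V'=O(\vp)$, the hyperplane $H'=0$ meets this set arbitrarily near the origin as $\vp\to0$. So $H''$ vanishes on the whole hyperplane and is a multiple of $H'$. The coefficient of $z_3$ shows that this multiple is zero, because $U_3'=1$ and $U_3''=0$. Therefore
\begin{equation}
U_1''=U_2''=\Omega''=0.
\end{equation}

Along an integral curve of $D_0$, the relation $(U_1^2-U_2^2)^2=2U_1U_2U_3\Omega$ is then an identity between polynomials in $U_3$. Evaluating it at the root of $U_1$ shows that $U_2$ has the same root. Thus $U_1/U_2$ is constant along the curve. The $w_{0a}$ are also constant along it, and so
\begin{equation}
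D_0(m_1/m_2)=0.
\end{equation}
By analyticity and permutation symmetry, every $D_i$ annihilates every ratio of two $m_a$. These ratios are then equal to their value at the origin, which is one. This contradicts the assumption that $B$ is not simple.

Hence there are arbitrarily small data with $C=0$ and $\Delta\ne0$. For finite $c_R$ we must also impose $H=0$. This can be done with small momenta of the $\lambda_a$, which enter $H_g$ through an indefinite form and do not enter $C$ or $\Delta$. The third line of Eq.~\eqref{main} follows, and the proof is complete.

\section{Torsion bigravity at the nonlinear level}
\label{S8}

All four cases occur in the family
\begin{equation}
w_{ij}=1+\vp_k+\vp_l+\xi\,\vp_k\vp_l,
\end{equation}
where $\xi$ is an analytic scalar function of $\vp$. With $\pi_a=\vp_0\vp_a+\vp_b\vp_c$, we have
\begin{align}
m_a&=1+\sigma_1+\sigma_2+\xi\sigma_3+\xi^2\sigma_4+(\xi-1)\pi_a,\nonumber\\
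s_a&=(2+\sigma_1+\xi\pi_a)^2-2m_a.
\end{align}
Using $\sum d_a=\sum m_ad_a=0$ and $\sum m_a^2d_a=-d_1d_2d_3$, we obtain
\begin{equation}
d_a=(1-\xi)(\vp_0-\vp_a)(\vp_b-\vp_c),\quad J=-\frac{\xi^2}{(1-\xi)^2}.
\end{equation}
Thus $\xi=1$ gives $\cN=5$ or $6$, according to $V$. Any other constant gives $\cN=9$, and a non-constant $\xi$ gives $\cN=10$.

Torsion bigravity has $\xi=0$, and so has {\it eleven} dofs, or nine in the decoupling limit. If $\cF$ is any function of $F_{(ij)}$ alone, then $B\cdot\FF=b^{ij}(\vp)F_{(ij)}$, and a redefinition of $\vp$ makes $b^{ij}$ affine. This changes only $V$, and the count is the same.

The four extra modes of torsion bigravity can be seen explicitly. At a generic diagonal point, reflection symmetry separates the boosts from the other velocities. Equations \eqref{kin} and \eqref{Y} give, to leading order,
\begin{equation}
\mathcal L_{\rm kin}\supset-\frac{c_F}2\sum_a(\vp_b-\vp_c)^2\,\dot\vp_{0a}^2.
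\end{equation}
These terms have the quartic structure found in Ref.~\cite{DJ}, and their sign shows that the three modes are ghosts. For the last mode, $U_a$ and $V$ are affine in $\vp_0$, and Eq.~\eqref{H} gives
\begin{equation}
\Delta=4c_F\,\ell^2(\vp_1-\vp_2)^2\,[1+O(\vp)].
\end{equation}
This comes from a term of fourth order in the fields. Gradients therefore make the ninth mode appear earlier than in the homogeneous expansion, a possibility raised in Ref.~\cite{DJ}.

Finally, a simple $B$ is incompatible with a polynomial Lagrangian. Let $\FF$ consist of a Weyl tensor $W$ and a traceless symmetric Ricci part $S$, and set $(\hat W\vp)_{km}=W_{klmn}\vp^{ln}$. For $w_{ij}=(1+\vp_k)(1+\vp_l)$, the identity $W^{ij}{}_{ij}=W^{kl}{}_{kl}$ (no sum) shows that the quadratic part of $B$, contracted with $W$, is $\vp\cdot\hat W\vp$. The stationary point in Eq.~\eqref{first} is of order $S$ and traceless to that order. We then have
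\begin{align}
\cF&=\underset{\vp}{\rm ext}\,\big[-2\vp\cdot S-\vp\cdot(\kappa^2-\hat W)\vp\big]+O(S^3)\nonumber\\
&=S\cdot(\kappa^2-\hat W)^{-1}S+O(S^3), \label{res}
\end{align}
whatever the higher terms of $V$. This is the resolvent structure found by Aoki \cite{Aoki}. For a nonzero diagonal $W$, the operator $\hat W$ acts on diagonal tensors as a nonzero real symmetric matrix. It is not nilpotent, so the expansion of Eq.~\eqref{res} in $W$ does not terminate. Every polynomial regular completion therefore has $\cN\ge9$.

\section{Conclusions}
\label{S9}

We have determined the number of dofs of every regular completion of torsion bigravity. It is $2+\cN$, with $\cN=5$, $6$, $9$ or $10$ according to Eq.~\eqref{main}, and the decoupling limit removes only the two modes of the massless graviton. The values $\cN=7$ and $8$ never occur. Any departure from the Einsteinian kinetic term activates three vector ghosts, and also makes it impossible to keep the scalar constraint, whatever the potential.

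For torsion bigravity, this extends the count of Ref.~\cite{DJ} to all orders, to inhomogeneous fields and to finite $c_R$. The regular completions that keep five massive dofs form the two-parameter family \eqref{dRGT}. They are the versions of Aoki's theories with a symmetric auxiliary tensor, and are equivalent to Hassan-Rosen bigravity. They necessarily contain the infinite series \eqref{res}, whose first correction to torsion bigravity is $\kappa^{-4}W_{klmn}S^{km}S^{ln}$.

The count refers to the generic branch near flat space. Special configurations can show fewer modes, which accounts for the earlier positive results: torsion-free Ricci-flat backgrounds have $\vp=0$, and spherical fields have two equal eigenvalues. We have not treated Lagrangians that violate parity, depend explicitly on the torsion, or have a Hessian of rank greater than ten at or near the flat solution.

\begin{thebibliography}{99}
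\bibitem{FP} M.~Fierz and W.~Pauli, Proc. R. Soc. Lond. A {\bf 173}, 211 (1939).
\bibitem{BD} D.~G.~Boulware and S.~Deser, Phys. Rev. D {\bf 6}, 3368 (1972).
\bibitem{DK} T.~Damour and I.~I.~Kogan, Phys. Rev. D {\bf 66}, 104024 (2002).
\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys. Rev. Lett. {\bf 106}, 231101 (2011).
\bibitem{HR} S.~F.~Hassan and R.~A.~Rosen, Phys. Rev. Lett. {\bf 108}, 041101 (2012); JHEP {\bf 02}, 126 (2012); JHEP {\bf 04}, 123 (2012).
\bibitem{HL} S.~F.~Hassan and A.~Lundkvist, JHEP {\bf 08}, 182 (2018).
\bibitem{SvN} E.~Sezgin and P.~van Nieuwenhuizen, Phys. Rev. D {\bf 21}, 3269 (1980).
\bibitem{HS} K.~Hayashi and T.~Shirafuji, Prog. Theor. Phys. {\bf 64}, 866 (1980); {\bf 64}, 2222 (1980).
\bibitem{NRR} V.~P.~Nair, S.~Randjbar-Daemi and V.~Rubakov, arXiv:0811.3781.
\bibitem{DR} C.~Deffayet and S.~Randjbar-Daemi, arXiv:1103.2671.
\bibitem{DN} T.~Damour and V.~Nikiforova, Phys. Rev. D {\bf 100}, 024065 (2019).
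\bibitem{N} V.~Nikiforova, arXiv:2001.07148.
\bibitem{DJ} T.~Damour and T.~Jain, {\it A non-linear massive gravity theory of geometric origin}, arXiv:2501.13077.
\bibitem{YN} H.-J.~Yo and J.~M.~Nester, arXiv:gr-qc/0112030.
\bibitem{Aoki} K.~Aoki, {\it Non-linearly ghost-free higher curvature gravity}, arXiv:2009.11739.
\bibitem{dRMT2} C.~de Rham, A.~Matas and A.~J.~Tolley, arXiv:1505.00831.
\bibitem{dRMT1} C.~de Rham, A.~Matas and A.~J.~Tolley, arXiv:1311.6485.
\bibitem{Pleb} J.~F.~Plebanski, J. Math. Phys. {\bf 18}, 2511 (1977).
\bibitem{Ash} A.~Ashtekar, Phys. Rev. Lett. {\bf 57}, 2244 (1986).
\bibitem{AK} S.~Alexandrov and K.~Krasnov, arXiv:0809.4763.
\bibitem{Sp} S.~Speziale, arXiv:1003.4701.
\bibitem{Ban} M.~Ba\~nados, arXiv:1709.08738.
\end{thebibliography}
\end{document}
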